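\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title{Effective very ampleness for pairs with isolated non-klt points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mult}{\operatorname{mult}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective variety, $L$ an ample divisor, and $(X,\Delta)$ a pair which is klt outside a finite set. If $X$ is a surface, then every Cartier divisor numerically equivalent to $K_X+\Delta+mL$ is very ample for $m\geq 11$. If $X$ is a threefold, then no value of $m$ suffices, even when there is only one non-klt point and $\Delta$ has multiplicity at most $2+1/m$ there.
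\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

We prove the theorem below. It concerns the logarithmic form of Fujita's very ampleness conjecture \cite{Ft}, which predicts that $K_X+(n+2)L$ is very ample for an ample divisor $L$ on a smooth projective $n$-fold.

\begin{thm}\label{th}
Let $X$ be a smooth projective variety, $L$ an ample Cartier divisor, and $\Delta$ an effective $\bQ$-divisor such that $(X,\Delta)$ is klt outside a finite set. Let $M\equiv K_X+\Delta+mL$ be a Cartier divisor.
\begin{enumerate}
\item[(1)] If $\dim X=2$ and $m\geq 11$, then $M$ is very ample.
\item[(2)] For every integer $m\geq 2$, there are such $X$, $L$, $\Delta$, $M$ and a point $o\in X$ with the following properties. The variety $X$ is a rational threefold, $(X,\Delta)$ is klt outside $o$, $\mult_o\Delta\leq 2+1/m$, and $M$ is ample, but $|M|$ fails to separate a tangent vector at $o$.
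\end{enumerate}
\end{thm}

Base point free theorems such as that of Reid--Fukuda type \cite{Fn} are proved by lifting sections from the non-klt locus. Koll\'ar \cite{Ko1} made this method effective for klt pairs. Angehrn and Siu \cite{AS} obtained freeness and separation of points with $m$ quadratic in $n$, and a klt boundary is allowed in \cite[Section 5]{Ko2}. Without boundary, Han \cite{H} recently gave a linear bound for freeness, and a proof of the sharp bound $n+1$ appeared in \cite{O}.

Much less is known about tangent vectors. Reider \cite{R} settled the case of surfaces, and Demailly \cite{D} gave a bound for $2K_X+mL$ in every dimension. For $K_X+mL$ on threefolds, a bound was derived in \cite{BBMT} from a conjectural inequality for Chern characters, which fails in general \cite{Sc}.

Sections on a finite non-klt scheme always lift, by the Nadel vanishing theorem. One might therefore expect that finitely many non-klt points do no harm. Part (1) confirms this for surfaces. It is a routine argument in the spirit of \cite{R} and \cite{Sa}, its constant is not optimal, and we include it to show that the dimension in (2) is the least possible. Part (2) is the main result. It shows that a proof of effective very ampleness for threefolds must use a property which is lost when such a boundary is added. We have not been able to decide the case $\Delta=0$, which is Fujita's conjecture itself, nor the case where $(X,\Delta)$ is klt everywhere.

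Our example contains a very singular curve $Z$ with $L\cdot Z=1$. Producing such curves by blowing up is an idea of Miranda (see \cite[Example 5.2.1]{L}). Obstructing very ampleness on a curve by residues is classical (see \cite{CFHR}). The new ingredient is the local equation (\ref{eq-g}), which makes $(K_X+\Delta)\cdot Z$ small enough for this obstruction to apply.

\begin{notation}
(1) We work over $\bC$ and follow the terminology of \cite{KM} and \cite{L}.

(2) We write $\cJ(D)$ for the multiplier ideal of an effective $\bQ$-divisor $D$, and $\mathbf B(D)$ for the stable base locus of a $\bQ$-divisor $D$.

(3) For an irreducible curve $Z$ on a variety $V$, we write $\cO_{V,Z}$ for the local ring at the generic point of $Z$.
\end{notation}

\section{Preliminaries}

This section contains the normal form that our boundary has along $Z$, and two lemmas on blow-ups. We fix an integer $N\geq 2$ and put $q=N^2+N+1$.

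\begin{defn}\label{def}
Let $A$ be a two-dimensional regular local ring with regular parameters $\xi,\zeta$. We give $\xi$ the weight $N+1$ and $\zeta$ the weight $q$. The weight of $\xi^N\zeta^N$ is $\omega=N(N+1+q)$. An element $\gamma\in A$ is in {\em normal form} with respect to $(\xi,\zeta)$, with {\em leading coefficient} $c$, if it is a finite sum
\begin{equation}\label{eq-nf}
\gamma=c\,\xi^N\zeta^N+\sum c_{kl}\,\xi^k\zeta^l,
\end{equation}
where $c$ is a unit of $A$, $c_{kl}\in A$, and every monomial in the sum has weight greater than $\omega$.
\end{defn}

\begin{rem}\label{rem}
(1) Since $(N+1)q=\omega+1$, the monomial $\zeta^{N+1}$ and all monomials of degree $q$ have weight greater than $\omega$.

(2) Let $t,\xi,\zeta$ be regular parameters at a point $p$ of a smooth threefold. Assume that (\ref{eq-nf}) holds with all coefficients regular at $p$ and $c(p)\neq 0$. Then $\cJ(\frac{\theta}{N}\operatorname{div}\gamma)$ is trivial at $p$ for $0<\theta<1$. Indeed, on the surface $t=0$, the weighted scaling degenerates $\gamma$ to $c(p)\xi^N\zeta^N$. The claim then follows from semicontinuity and the restriction theorem for multiplier ideals \cite[Section 9.5]{L}.
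\end{rem}

We use the following theorem of Nakamaye (see \cite{N} and \cite[Theorem 10.3.5]{L}).

\begin{prop}\label{nak}
Let $P$ be a nef and big divisor and $A$ an ample divisor on a smooth projective variety. For every small rational $\varepsilon>0$, the set $\mathbf B(P-\varepsilon A)$ is the union of the positive-dimensional subvarieties $W$ with $P^{\dim W}\cdot W=0$.
\end{prop}

\begin{lem}\label{coord}
Let $Z$ be an irreducible curve on a smooth projective threefold $V$, and $p$ a smooth point of $Z$. Let $t\in\cO_{V,p}$ restrict to a uniformizer of $Z$ at $p$. Let $\xi,\zeta$ be regular parameters of $\cO_{V,Z}$, and let $\mathcal C\subset\cO_{V,Z}$ be a finite set.

Then there is an integer $K\geq 0$ with the following property. For all $i,j\geq K$, there is a birational morphism $V'\to V$ from a smooth projective threefold, which is an isomorphism over $V\setminus\{p\}$ and factors through the blow-up of $p$, such that the following hold at the point $p'$ over $p$ on the strict transform of $Z$.
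\begin{enumerate}
\item[(1)] The functions $t$, $\xi'=\xi/t^i$, $\zeta'=\zeta/t^j$ are regular parameters. The strict transform of $Z$ is $\{\xi'=\zeta'=0\}$, and the exceptional locus is $\{t=0\}$.
\item[(2)] The function $t^Kc$ is regular for every $c\in\mathcal C$. If $c\in\mathcal C$ is a unit of $\cO_{V,Z}$, then $c=t^e\cdot(\text{unit})$ with $|e|\leq K$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u_1,u_2$ generate the ideal of $Z$ at $p$. Write $(u_1,u_2)=(\xi,\zeta)U$ with a matrix $U$ over $\cO_{V,Z}$. Choose $d\in\cO_{V,p}$, not identically zero on $Z$, which is a common denominator for $\xi$, $\zeta$, the entries of $U$, the elements of $\mathcal C$, and the inverses of the units in $\mathcal C$. Let $r$ be the order of $d|_Z$ at $p$, and put $K=2r+1$.

Blow up the point over $p$ on the strict transform of $Z$, $r+1$ times in succession. The local ring $R_1$ at the resulting point has regular parameters $t$, $u_1/t^{r+1}$, $u_2/t^{r+1}$, and $d=t^r\cdot(\text{unit})$ in $R_1$. So each of the functions listed above lies in $t^{-r}R_1$. This gives (2).

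Next we blow up ideal sheaves, cosupported over $p$, which extend the ideals $(t^{r+i},t^r\xi)$ and $(t^{r+j},t^r\zeta)$ of $R_1$. The local ring $R'$ at the point on the strict transform of $Z$ is the localization of $R_1[\xi',\zeta']$ at the ideal generated by $\xi'$, $\zeta'$ and the maximal ideal of $R_1$. Since $i,j\geq 2r+1$, both entries of
$$
t^{-r-1}(u_1,u_2)=t^{-2r-1}(t^i\xi',t^j\zeta')(t^rU)
$$
lie in $(\xi',\zeta')R'$. Hence $t,\xi',\zeta'$ generate the maximal ideal of the three-dimensional local ring $R'$. Thus $R'$ is regular and (1) holds. We finish by taking a resolution which is an isomorphism over the smooth locus.
\end{proof}

\begin{lem}\label{nef}
Let $Z\subset\bP^3$ be an irreducible curve such that $\cI_Z(k-1)$ is globally generated. Let $\Sigma$ be a reduced divisor in the smooth locus of $Z$, cut out by a surface of degree $k$. Let $\pi:X\to\bP^3$ be a birational morphism from a smooth projective threefold, which is an isomorphism outside $\Sigma$ and factors through the blow-up of $\Sigma$. We identify $Z$ with its strict transform.

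Then there is a Cartier divisor $P$ on $X$ with $\cO_Z(P)\simeq\cO_Z$ such that, for every $\bQ$-divisor $D$ and all $\lambda\gg 0$,
\begin{enumerate}
\item[(1)] $\mathbf B(D+\lambda P)\subset Z$, and
\item[(2)] $D+\lambda P$ is ample if $D\cdot Z>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Lambda$ be the pull-back of a plane, and let $F$ be the pull-back of the exceptional divisor of the blow-up of $\Sigma$. Put $H=k\Lambda-F$. Then $|H|$ is free, because $\cI_\Sigma(k)$ is globally generated. The base locus of $|H-\Lambda|$ lies in $\pi^{-1}(Z)$, and $\cO_Z(H)\simeq\cO_Z$.

Choose an exceptional divisor $G=\sum_{p\in\Sigma}G_p$ such that $-G$ is $\pi$-ample, where $G_p$ lies over $p$. By \cite[Lemma 3.39]{KM}, $G_p$ is effective with support $\pi^{-1}(p)$, so $G_p\cdot Z>0$. After replacing each $G_p$ by a multiple, we have $G|_Z=\nu\Sigma$ for some $\nu>0$. Take $a>0$ such that $A=(\nu k+a)\Lambda-G$ is ample, and put
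$$
P=aH+\nu k\Lambda-G=A+a(H-\Lambda).
$$
By the first expression, $P$ is trivial on $Z$ and ample on the fibers of $\pi$. By the second, $P$ is the sum of an ample divisor and an effective divisor on every subvariety not contained in $\pi^{-1}(Z)$. So $P$ is nef and big, and $\mathbf B(P-\varepsilon A)=Z$ by Proposition \ref{nak}.

Now (1) follows from $D+\lambda P=\lambda(P-\varepsilon A)+(D+\lambda\varepsilon A)$. If $D\cdot Z>0$, choose a rational $\delta>0$ with $(D-\delta A)\cdot Z>0$. By (1), $D-\delta A+\lambda P$ is nef for $\lambda\gg 0$. This proves (2).
\end{proof}

\section{Proof of Theorem}

\begin{proof}[Proof of Theorem \ref{th} (1)]
Let $\Gamma\subset X$ be a subscheme of length two, and let $\eta$ be a nonzero linear form on $H^0(\Gamma,\cO_\Gamma(M))$. It is enough to find a global section of $M$ on which $\eta$ does not vanish.

By Riemann--Roch, there is an effective $D\sim_{\bQ}4L$ which has multiplicity at least $3$ at $\Supp\Gamma$ if this is one point, and at least $2$ at both points otherwise. On a smooth surface, a divisor of multiplicity at least $k+1$ at $p$ has multiplier ideal contained in $\fm_p^k$ \cite[Proposition 9.3.2]{L}. Hence $\cJ(\Delta+D)\subset\cI_\Gamma$.

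Let $\mu:Y\to X$ be a log resolution of $\Delta+D$. Let $E_i$ run over the exceptional curves and the components of $\mu_*^{-1}(\Delta+D)$. Choose small general rational numbers $0<\varepsilon_i<1/10$ such that $\mu^*L-\sum\varepsilon_iE_i$ is ample. For $0\leq c\leq 1$, put
$$
\Theta_c=\mu^*(K_X+\Delta+cD)-K_Y+\sum\varepsilon_iE_i,\qquad
J_c=\mu_*\cO_Y(-\lfloor\Theta_c\rfloor).
$$
Then $J_c\subset\cJ(\Delta+cD)$ and $J_0=\cJ(\Delta)$. In particular, $\eta$ vanishes on the germs of $J_1(M)$.

If $\eta$ vanishes on the germs of $J_0(M)$, then we are done by the Nadel vanishing theorem, since $\cO_X/J_0$ has finite length. Otherwise, let $c\in(0,1]$ be the least number such that $\eta$ vanishes on the germs of $J_c(M)$, and let $c'<c$ be very close to $c$. Since the $\varepsilon_i$ are general, $E=\lfloor\Theta_c\rfloor-\lfloor\Theta_{c'}\rfloor$ is a prime divisor. Put $M'=\mu^*M-\lfloor\Theta_c\rfloor$. Then
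\begin{equation}\label{eq-kv}
M'-K_Y-\{\Theta_c\}\equiv(m-4c-1)\mu^*L+\Bigl(\mu^*L-\sum\varepsilon_iE_i\Bigr)
\end{equation}
is ample. By the Kawamata--Viehweg vanishing theorem,
$$
\cF:=J_{c'}(M)/J_c(M)\simeq\mu_*\cO_E(M'+E),
$$
and $H^0(X,J_{c'}(M))\to H^0(X,\cF)$ is surjective. The form $\eta$ induces a nonzero linear form on $\cF/\cI_\Gamma\cF$. If $E$ is exceptional, then $\cF$ is supported at a point and we are done.

Suppose that $C=\mu(E)$ is a curve. Let $p\in\Supp\Gamma$ be a point at which the induced form is nonzero. Then $J_{c'}\not\subset\fm_p^2$, so $\mult_p(\Delta+cD)\leq 3$. The coefficient of $C$ in $\Delta+cD$ is at least $9/10$, hence $\mult_pC\leq 3$. Therefore the induced form factors through the restriction of $\cO_E(M'+E)$ to an effective divisor on $E$ of degree at most $6$. By (\ref{eq-kv}),
$$
(M'+E)\cdot E-\deg K_E>(m-5)L\cdot C\geq 6.
$$
So this restriction is surjective on global sections, and (1) follows.
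\end{proof}

\begin{proof}[Proof of Theorem \ref{th} (2)]
We put $N=m$ and $b=2N+1$, and use Definition \ref{def} for this $N$.

\medskip
\noindent{\em Step 1. The local model.}
In $\widehat R=\bC[[x,y,z]]$, put
$$
f=y^{N+1}-x^b,\qquad w=y^N-z,\qquad \fp_1=(f,z),\qquad \fp_2=(x,w).
$$
Since $N+1$ and $b$ are coprime, $\fp_1$ and $\fp_2$ define irreducible branches with normalizations
$$
C_1:\ (x,y,z)=(\tau^{N+1},\tau^b,0),\qquad C_2:\ (x,y,z)=(0,\tau,\tau^N).
$$
The only monomial of order $bN$ on $C_1$ is $y^N$. The only monomials of order $N$ on $C_2$ are $y^N$ and $z$. So the differentials $\alpha_1=-\tau^{-bN-1}d\tau$ on $C_1$ and $\alpha_2=\tau^{-N-1}d\tau$ on $C_2$ satisfy
\begin{equation}\label{eq-res}
\operatorname{Res}(s|_{C_1}\alpha_1)+\operatorname{Res}(s|_{C_2}\alpha_2)=\frac{\partial s}{\partial z}(0)
\qquad\text{for all } s\in\widehat R.
\end{equation}

We define
\begin{equation}\label{eq-g}
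g=z^N\bigl((f-yz)^N-zw^N(1-x^N)\bigr).
\end{equation}
Its multiplicity at the origin is $2N+1$. We claim that $g$ is in normal form along both branches.

Modulo $z^{N+1}$ we have $g\equiv f^Nz^N$. So $g$ is in normal form in $\widehat R_{\fp_1}$ with respect to $(f,z)$, with leading coefficient $1$.

For the second branch, we use $f-yz=yw-x^b$ and $(yw)^N-zw^N=w^{N+1}$. They give
$$
g=z^{N+1}x^Nw^N+z^Nw^{N+1}+z^N\sum_{l=1}^N\binom Nl(-x^b)^l(yw)^{N-l}.
$$
With $(\xi,\zeta)=(x,w)$, the monomial $x^{bl}w^{N-l}$ has weight $Nq+l(N^2+2N)$, which exceeds $\omega$ for $l\geq 1$. So $g$ is in normal form in $\widehat R_{\fp_2}$ with respect to $(x,w)$, with leading coefficient $z^{N+1}$.

\medskip
\noindent{\em Step 2. The curve.}
Let $Z$ be a projective curve with normalization $\widetilde Z=\bP^1$ and a single singular point $o$, whose complete local ring is $\widehat R/(\fp_1\cap\fp_2)$. Such a curve exists because this ring has finite codimension in $\bC[[\tau]]\times\bC[[\tau]]$. In a projective embedding of $Z$, the secant lines and the embedded tangent spaces sweep out a set of dimension at most three. So a general projection embeds $Z$ in $\bP^3$. We identify $\widehat R$ with the completion of $R=\cO_{\bP^3,o}$ in such a way that the ideal $\fp\subset R$ of $Z$ satisfies $\fp\widehat R=\fp_1\cap\fp_2$.

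Choose a rational differential $\alpha$ on $\widetilde Z$ whose polar parts at the two points over $o$ are $\alpha_1$ and $\alpha_2$. Let $B$ be the part of $\operatorname{div}\alpha$ away from these points. It is a Cartier divisor on $Z$, and
\begin{equation}\label{eq-B}
\deg B=-2+(bN+1)+(N+1)=bN+N.
\end{equation}
A section $s$ of $\cO_Z(B)$ is a rational function, regular at $o$, such that $s\alpha$ has no poles away from $o$. By the residue theorem and (\ref{eq-res}),
\begin{equation}\label{eq-fail}
\frac{\partial s}{\partial z}(o)=0\qquad\text{for every } s\in H^0(Z,\cO_Z(B)).
\end{equation}
Here the derivative may be computed on any lift of $s$ to $\widehat R$.

\medskip
\noindent{\em Step 3. An algebraic approximation of $g$.}
Let $A=R/\fp^{(q)}$, where $\fp^{(q)}$ is the symbolic power. Choose $\ell\in\fm_o\setminus\fp$, which is not a zero divisor on $A$. Then
$$
Q:=A[1/\ell]=R_{\fp}/\fp^qR_{\fp},\qquad
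\widehat Q:=\widehat A[1/\ell]=\prod_{i=1,2}\widehat R_{\fp_i}/\fp_i^q\widehat R_{\fp_i}.
$$
The ring $\widehat Q$ is a finite-dimensional $\bC((\ell))$-algebra. In its natural topology, $\widehat A$ is open, $Q$ is dense, and $\fp Q$ is dense in $\fp\widehat Q$. By faithful flatness, $Q\cap\widehat A=A$.

The two normal forms of Step 1 combine into a single expression (\ref{eq-nf}) for the image of $g$ in $\widehat Q$. Its parameters are $(f,z)$ in the first factor and $(x,w)$ in the second. We approximate these parameters by elements of $\fp Q$ and the coefficients by elements of $Q$. The resulting expression is close to $g\in\widehat A$, so it lies in $Q\cap\widehat A=A$. Let $\gamma\in R$ be a lift of it.

If the approximation is close enough, then by Remark \ref{rem} (1) we obtain the following.
\begin{enumerate}
\item[(a)] The function $\gamma$ is in normal form (\ref{eq-nf}) in $R_{\fp}=\cO_{\bP^3,Z}$, with respect to some regular parameters $(\xi,\zeta)$ and with some leading coefficient $c$.
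\item[(b)] Up to units of $\bC[[\tau]]$, the pair $(d\xi\wedge d\zeta,\ c)$ equals $(df\wedge dz,\ 1)$ along $C_1$, and equals $(dx\wedge dw,\ z^{N+1})$ along $C_2$. Here the $2$-forms are regarded as rational sections of the determinant of the conormal bundle.
\item[(c)] $\mult_o\gamma=2N+1$.
\end{enumerate}
For (c), note that $q\geq 2N+2$ and that $\fp^{(q)}\subset\fm_o^q$ by the Zariski--Nagata theorem.

\medskip
\noindent{\em Step 4. The threefold.}
At all but finitely many points $p\in Z\setminus\{o\}$, the functions $\xi,\zeta$ are regular and generate the ideal of $Z$, the coefficients in (a) are regular, and $c(p)\neq 0$. Let $\Sigma\subset Z\setminus\{o\}$ be a finite set containing the remaining points and $\Supp B$. For $k\gg 0$, the sheaf $\cO_Z(k)(-\Sigma)$ is very ample and all sections of $\cO_Z(k)$ come from $\bP^3$. So, after enlarging $\Sigma$, we may assume that it satisfies the hypotheses of Lemma \ref{nef}.

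At each $p\in\Sigma$ we apply Lemma \ref{coord}, taking for $\mathcal C$ the set of coefficients in (a), and
$$
i=n(N+1),\qquad j=nq,\qquad n>2K.
$$
Let $\pi:X\to\bP^3$ be the resulting morphism. Let $S$ be the strict transform of the divisor of zeros of $\gamma$. Near $o$, and near the points of $Z$ outside $\pi^{-1}(\Sigma)$, we have $S=\operatorname{div}\gamma$.

Let $p'\in Z$ be the point over $p\in\Sigma$. There we have $c=t^e\cdot(\text{unit})$ with $e\leq K$. Every term of (\ref{eq-nf}) other than the first is divisible by $t^{n\omega+n-K}$, and $n-K>e$. Hence
\begin{equation}\label{eq-gp}
\gamma':=t^{-n\omega-e}\gamma=(\text{unit})\cdot(\xi'\zeta')^N+t\cdot(\text{regular function}).
\end{equation}
The exceptional locus near $p'$ is $\{t=0\}$, so $S=\operatorname{div}\gamma'$ near $p'$. We apply the restriction theorem to (\ref{eq-gp}) at these points, and Remark \ref{rem} (2) at the other points. We obtain that
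\begin{equation}\label{eq-klt}
\cJ\Bigl(\frac{\theta}{N}S\Bigr)\ \text{is trivial at every point of } Z\setminus\{o\}\ \text{for } 0<\theta<1.
\end{equation}

\medskip
\noindent{\em Step 5. The degree of $K_X+S/N$ on $Z$.}
Let $\sigma\in\cO_{X,Z}$ be nonconstant on $Z$. For $h\in\cO_{X,Z}$, put
$$
\psi\Bigl(h\,\frac{(d\sigma\wedge d\xi\wedge d\zeta)^{\otimes N}}{\gamma}\Bigr)
=\frac{h|_Z}{c|_Z}\,\bigl(d(\sigma|_Z)\bigr)^{\otimes N}.
$$
This rule does not depend on $\sigma$. It defines a rational isomorphism $\psi$ from the pull-back of $\cO_X(NK_X+S)$ to $\widetilde Z$ onto $\cO_{\widetilde Z}(NK_{\widetilde Z})$.

At a point of $Z\setminus\{o\}$ outside $\pi^{-1}(\Sigma)$, the map $\psi$ is an isomorphism by the choice of $\Sigma$. At a point $p'$ as above, we have $N(i+j)=n\omega$. So a local generator of $\cO_X(NK_X+S)$ is
$$
\frac{(dt\wedge d\xi'\wedge d\zeta')^{\otimes N}}{\gamma'}
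=t^e\,\frac{(dt\wedge d\xi\wedge d\zeta)^{\otimes N}}{\gamma}.
$$
It is mapped to a unit times $(dt)^{\otimes N}$. Thus $\psi$ is an isomorphism at $p'$ too.

At $o$, write $dx\wedge dy\wedge dz=\beta_i\wedge d\xi\wedge d\zeta$ along $C_i$, with a differential $\beta_i$ on $C_i$. Up to a unit, $\psi$ maps a local generator to $\beta_i^{\otimes N}/c$. By (b) we have, again up to units,
$$
\beta_1=\frac{dx}{y^N}=\tau^{N-bN}d\tau,\quad c|_{C_1}=1,\qquad
\beta_2=d\tau,\quad c|_{C_2}=\tau^{N(N+1)}.
$$
So the image of a generator has poles of orders $N(bN-N)$ and $N(N+1)$ at the two points over $o$. Therefore
\begin{equation}\label{eq-deg}
\Bigl(K_X+\frac1NS\Bigr)\cdot Z=-2+(bN-N)+(N+1)=bN-1.
\end{equation}

\medskip
\noindent{\em Step 6. The divisors $L$, $M$ and $\Delta$.}
Let $P$ be as in Lemma \ref{nef}. For $p\in\Sigma$, let $F_p$ be the pull-back to $X$ of the exceptional divisor of the blow-up of $p$. Then $F_p|_Z=p$. Fix $p_0\in\Sigma$ and $\lambda\gg 0$. Then $L=F_{p_0}+\lambda P$ is ample, and $L\cdot Z=1$.

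Write $B=\sum_{p\in\Sigma}n_pp$, and for $\lambda'\gg 0$ put
$$
M=\sum_{p\in\Sigma}n_pF_p+\lambda'P,\qquad D=M-K_X-mL.
$$
Then $\cO_Z(M)\simeq\cO_Z(B)$. By (\ref{eq-B}) and (\ref{eq-deg}),
$$
\Bigl(D-\frac1NS\Bigr)\cdot Z=(bN+N)-(bN-1)-m=1.
$$
By Lemma \ref{nef}, both $M$ and $D-\frac1NS$ are ample, and $\mathbf B(D)\subset Z$.

Choose a rational number $0<\theta<1$ such that $D-\frac{\theta}{N}S$ is still ample. Let $r\geq 2$ be sufficiently divisible. The base ideal of $|rD|$ is trivial outside $Z$, and it contains $\cO_X(-\frac{r\theta}{N}S)$. Let $\Delta$ be $1/r$ times a general member of $|rD|$. By \cite[Proposition 9.2.26]{L}, $\cJ(\Delta)$ is trivial outside $Z$ and contains $\cJ(\frac{\theta}{N}S)$. So $(X,\Delta)$ is klt outside $o$ by (\ref{eq-klt}). By construction $M\sim_{\bQ}K_X+\Delta+mL$, and (c) gives
$$
\mult_o\Delta\leq\frac{\theta}{N}\mult_oS\leq 2+\frac1m.
$$

Finally, let $s$ be a global section of $M$ which vanishes at $o$. Its restriction to $Z$ is a section of $\cO_Z(B)$. By (\ref{eq-fail}), its derivative at $o$ in the direction $\partial/\partial z$ is zero. Thus $|M|$ does not separate this tangent vector.
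\end{proof}

\begin{thebibliography}{BBMT}

\bibitem[AS]{AS} U.~Angehrn and Y.-T.~Siu, Effective freeness and point separation for adjoint bundles, Invent. Math. {\bf 122} (1995), 291--308.

\bibitem[BBMT]{BBMT} A.~Bayer, A.~Bertram, E.~Macr\`\i\ and Y.~Toda, Bridgeland stability conditions on threefolds II: An application to Fujita's conjecture, J. Algebraic Geom. {\bf 23} (2014), 693--710.

\bibitem[CFHR]{CFHR} F.~Catanese, M.~Franciosi, K.~Hulek and M.~Reid, Embeddings of curves and surfaces, Nagoya Math. J. {\bf 154} (1999), 185--220.

\bibitem[D]{D} J.-P.~Demailly, A numerical criterion for very ample line bundles, J. Differential Geom. {\bf 37} (1993), 323--374.

\bibitem[Fn]{Fn} O.~Fujino, Base point free theorem of Reid-Fukuda type, arXiv:math/9903041.

\bibitem[Ft]{Ft} T.~Fujita, On polarized manifolds whose adjoint bundles are not semipositive, in: Algebraic Geometry, Sendai, 1985, Adv. Stud. Pure Math. {\bf 10} (1987), 167--178.

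\bibitem[H]{H} J.~Han, A linear bound for Fujita's freeness conjecture, arXiv:2609.01574.

\bibitem[Ko1]{Ko1} J.~Koll\'ar, Effective base point freeness, Math. Ann. {\bf 296} (1993), 595--605.

\bibitem[Ko2]{Ko2} J.~Koll\'ar, Singularities of pairs, in: Algebraic Geometry, Santa Cruz 1995, Proc. Sympos. Pure Math. {\bf 62}, Part 1 (1997), 221--287.

\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori, Birational Geometry of Algebraic Varieties, Cambridge University Press, 1998.

\bibitem[L]{L} R.~Lazarsfeld, Positivity in Algebraic Geometry I, II, Springer, 2004.

\bibitem[N]{N} M.~Nakamaye, Stable base loci of linear series, Math. Ann. {\bf 318} (2000), 837--847.

\bibitem[O]{O} OpenAI, Fujita's freeness conjecture, preprint, September 2026, github.com/openai/math.

\bibitem[R]{R} I.~Reider, Vector bundles of rank $2$ and linear systems on algebraic surfaces, Ann. of Math. {\bf 127} (1988), 309--316.

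\bibitem[Sa]{Sa} F.~Sakai, Reider--Serrano's method on normal surfaces, in: Algebraic Geometry, L'Aquila 1988, Lecture Notes in Math. {\bf 1417} (1990), 301--319.

\bibitem[Sc]{Sc} B.~Schmidt, Counterexample to the generalized Bogomolov--Gieseker inequality for threefolds, Int. Math. Res. Not. (2017), 2562--2566.

\end{thebibliography}

\end{document}
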